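# Geodesics, retracts, and fixed points in the symmetrized polydisc

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *retract* of a domain is the range of an idempotent holomorphic self-map. We prove that, for every $n$, the retracts of the *symmetrized polydisc*
$$G_n=\{(z-\lambda_1)\cdots(z-\lambda_n):|\lambda_1|,\dots,|\lambda_n|<1\}\subset\mathbb C^n$$
are the singletons, the complex geodesics and $G_n$ itself. Thus there are no retracts of dimension $2,\dots,n-1$. We also construct, for each $n\ge4$, a complex geodesic that has no left inverse among the linear fractional functions $\Phi_\omega$, which supply left inverses for all geodesics when $n=2$. As applications we describe the fixed point sets of holomorphic self-maps of $G_n$, and we show that for $n\ge 3$ two fixed points can force such a map to be the identity. We derive corresponding statements for the spectral ball, and we exhibit smooth surfaces in $G_{2k}$ that have the norm-preserving extension property but are not retracts.

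## Preface

The geometry of the symmetrized bidisc rests on two facts. Any two points lie on a complex geodesic, and every geodesic has a left inverse drawn from one explicit family. The first fact is known to fail in every higher dimension, and we shall see that the second fails from dimension four onwards. Nevertheless the retracts of $G_n$ can be determined for all $n$, with no knowledge of any invariant distance. The method is to watch the roots of a polynomial as some of them reach the unit circle while the others stay inside.

## 1. Introduction

The study of holomorphic retracts begins with a theorem of Rossi and H. Cartan [Ro, Ca].

**Theorem 1.1.** *If $\rho$ is a holomorphic self-map of a domain $U$ and $\rho\circ\rho=\rho$, then $\rho(U)$ is a closed connected complex submanifold of $U$.*

Such a map $\rho$ is a *retraction*, and its range is a *retract*. The theorem does not say which submanifolds occur.

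Let $\mathbb D$ be the unit disc and $\mathbb T$ the unit circle. A *complex geodesic* of $U$ is the range of a holomorphic map $h:\mathbb D\to U$ that has a holomorphic left inverse $U\to\mathbb D$. A set $V\subseteq U$ has the *norm-preserving extension property* if each bounded holomorphic function on $V$ extends holomorphically to $U$ with no increase of supremum norm. Consider the statements

1. $V$ is a singleton, a complex geodesic or $U$;
2. $V$ is a retract of $U$;
3. $V$ has the norm-preserving extension property.

Each implies the next. Agler, Lykova and Young [ALY] proved that (2) implies (1) in the symmetrized bidisc, whereas (3) does not imply (2). In a domain of higher dimension one expects (2) to be much weaker than (1), since there is room for retracts of intermediate dimension.

We identify a point $(s_1,\dots,s_n)\in\mathbb C^n$ with the monic polynomial $z^n-s_1z^{n-1}+\dots+(-1)^ns_n$. The *symmetrization map* is
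$$\pi(\lambda_1,\dots,\lambda_n)=(z-\lambda_1)\cdots(z-\lambda_n),$$
and $G_n=\pi(\mathbb D^n)$. The main result of the paper is the following.

**Theorem 1.2.** *For every $n$, a subset of $G_n$ is a retract if and only if it is a singleton, a complex geodesic or $G_n$.*

In particular, for $2\le k<n$, none of $G_k$, $\mathbb D^k$ and the ball of $\mathbb C^k$ can be embedded in $G_n$ as a retract. The polydisc, of which $G_n$ is a finite quotient, has retracts of every dimension.

Our second result concerns the geodesics. For $\omega\in\mathbb T$ define $\Phi_\omega:G_n\to\mathbb D$ by
$$\frac{1-\omega\Phi_\omega(P)}{1+\omega\Phi_\omega(P)}=\frac1n\sum_{j=1}^n\frac{1+\omega\lambda_j}{1-\omega\lambda_j},\qquad P=\pi(\lambda).\tag{1.1}$$
These are the functions used by Costara [Co] in the spectral Nevanlinna–Pick problem. For $n=2$ one has $\Phi_\omega=(2\omega s_2-s_1)/(2-\omega s_1)$, and every complex geodesic has a left inverse of this form, up to an automorphism of $\mathbb D$ [AY1, ALY].

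**Theorem 1.3.** *For every $n\ge4$ there is a rational map $h:\mathbb D\to G_n$ which has a holomorphic left inverse, although $\Phi_\omega\circ h$ is not an automorphism of $\mathbb D$ for any $\omega\in\mathbb T$.*

It was known that the $\Phi_\omega$ do not compute the Carathéodory metric everywhere [NPTZ]. Theorem 1.3 shows that they can fail to do so even along a geodesic.

Theorem 1.2 has strong consequences for arbitrary self-maps.

**Theorem 1.4.** *Let $f:G_n\to G_n$ be holomorphic and not an automorphism.*

1. *At a fixed point of $f$, at most one eigenvalue of $df$, counted with multiplicity, has modulus $1$.*
2. *The fixed point set of $f$ is empty, a singleton or a complex geodesic.*

**Theorem 1.5.** *For $n\ge3$ there is a nonempty open set of pairs $(P,Q)\in G_n\times G_n$ such that the identity is the only holomorphic self-map of $G_n$ fixing both $P$ and $Q$.*

No such pair exists in $G_2$ or in a bounded convex domain of dimension at least $2$, because there any two points lie on a complex geodesic [AY1, Le]. For general results on sets of fixed points that determine a map, see [FMV].

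Retracts have been classified in the ball [Ru, Chapter 8], the polydisc [HS], the symmetrized bidisc [ALY], the tetrablock [GZ1] and the Lie balls [GZ2]. Ghosh and Zwonek [GZ1] raise the general question of which domains are retracts of a given one. All the domains just listed satisfy Lempert's theorem, so that complex geodesics are plentiful. For $n\ge3$, $G_n$ does not satisfy it [NPZ], and as far as we know its retracts had not been determined. Fixed point sets in convex domains were shown to be retracts by Vigué [Vi], and those in $G_2$ are studied in [CCS].

Two problems remain open here. We do not give a list of the complex geodesics of $G_n$, and we do not classify the sets with the norm-preserving extension property.

## 2. An overview

Sections 3 to 6 prove Theorem 1.2. Suppose that a retraction $\rho$ has range of dimension at least $2$. We must show that $\rho$ is the identity.

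The range contains an analytic disc along which some roots reach $\mathbb T$ and others do not. Let $D_\zeta$, $\zeta\in\mathbb D$, be the factor formed by the first group of roots. Section 4 shows that
$$\rho(D_\zeta Q)=D_\zeta\,g_\zeta(Q)$$
for every complementary factor $Q$. The identity is proved on the circle and carried into the disc by a uniqueness theorem. This device goes back to the work of Remmert and Stein on proper maps [RS]; compare the treatment of proper maps of $G_n$ in [EZ].

In Section 5 we perturb the roots of $D_\zeta$ and record the response of the corresponding roots of the image. A rescaling at the boundary shows that a certain product of these derivatives is nonzero and independent of $Q$. On the other hand, the product must vanish when a root of $Q$ collides with a suitable root of $D_\zeta$, unless there is also a collision in the image. Hence $g_\zeta$ maps certain hyperplanes into hyperplanes.

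Section 6 completes the proof. By the Schwarz lemma, $g_\zeta$ preserves an inner function that depends on both $\zeta$ and $\bar\zeta$. Since $g_\zeta$ is holomorphic in $\zeta$, this forces $g_\zeta$, and then $\rho$, to be the identity.

Section 7, which is independent of Sections 3 to 6, proves Theorem 1.3. Sections 8 and 9 contain the applications. The known results that we use are stated in Appendix A.

## 3. Three lemmas on $G_n$

Let $\Gamma_k$ be the closure of $G_k$, and let $G_0=\{1\}$. Symmetric holomorphic functions on $\mathbb D^k$ descend to holomorphic functions on $G_k$.

We shall often use the following fact. If the roots of a holomorphic family of monic polynomials split locally into separated clusters, then the mean of each cluster is holomorphic.

**Lemma 3.1.** *Let $M$ be a connected complex manifold and let $\Psi:M\to\mathbb C^n$ be holomorphic with values in $\Gamma_n$. Suppose that $\Psi$ takes a value $DQ$, where $D$ is monic of degree $m$ with all its roots on $\mathbb T$ and $Q\in G_{n-m}$. Then $\Psi=Dg$ for a holomorphic map $g:M\to G_{n-m}$.*

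*Proof.* Let $\omega\in\mathbb T$ be a root of $\Psi(x)$ of multiplicity $e$. Near $x$, the mean of the $e$ roots close to $\omega$ is holomorphic and has modulus at most $1$. It equals $\omega$ at $x$, so it is constant. Since $\omega$ is an extreme point of the closed disc, all $e$ roots equal $\omega$. Roots in $\mathbb D$ remain in $\mathbb D$ near $x$. Hence the factor of $\Psi$ formed by its unimodular roots is locally constant, and so constant. ∎

Together with Montel's theorem, the lemma shows that $G_n$ is taut.

For $k\ge1$, $\alpha\in\mathbb D$ and $Q=\pi(q_1,\dots,q_k)\in G_k$, put
$$Q^\sharp(w)=\prod_{l}(1-wq_l),\qquad B_\alpha(Q)=\prod_{l}\frac{q_l-\alpha}{1-\bar\alpha q_l}=(-1)^k\frac{Q(\alpha)}{Q^\sharp(\bar\alpha)}.$$
The zero set of $B_\alpha$ is the connected manifold
$$H_\alpha=\{Q\in G_k:Q(\alpha)=0\}=(z-\alpha)G_{k-1}.$$

**Lemma 3.2.** *Let $g:G_k\to G_k$ be holomorphic. If $g(H_\alpha)\subseteq H_\alpha$ and $g$ has a fixed point outside $H_\alpha$, then $B_\alpha\circ g=B_\alpha$.*

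*Proof.* The function $B_\alpha\circ g\circ\pi$ is bounded by $1$ on $\mathbb D^k$ and vanishes on each hyperplane $q_l=\alpha$. Divide it by $(q_l-\alpha)/(1-\bar\alpha q_l)$ for $l=1,\dots,k$ in turn. By the Schwarz lemma each quotient is holomorphic and bounded by $1$. The last quotient equals $1$ over the fixed point, and so is identically $1$. ∎

**Lemma 3.3.** *Let $(\zeta,Q)\mapsto g_\zeta(Q)$ be a holomorphic map $\mathbb D\times G_k\to G_k$, and let $\omega:\mathbb D\to\mathbb D$ be holomorphic and nonconstant. If*
$$B_{\omega(\zeta)}\circ g_\zeta=B_{\omega(\zeta)}$$
*for all $\zeta$ in a nonempty open set, then $g_\zeta$ is the identity for every $\zeta\in\mathbb D$.*

*Proof.* Fix $Q$ and write $P_\zeta=g_\zeta(Q)$. The function
$$P_\zeta(\omega(\zeta))\,Q^\sharp\big(\overline{\omega(\eta)}\big)-Q(\omega(\zeta))\,P_\zeta^\sharp\big(\overline{\omega(\eta)}\big)$$
is holomorphic in $(\zeta,\bar\eta)$. It vanishes on an open part of the diagonal $\eta=\zeta$, and hence on all of $\mathbb D\times\mathbb D$. As $\omega$ is an open map,
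$$P_\zeta(\omega(\zeta))\,Q^\sharp(w)=Q(\omega(\zeta))\,P_\zeta^\sharp(w)\qquad\text{for all }w\in\mathbb C.$$
Setting $w=0$ gives $P_\zeta(\omega(\zeta))=Q(\omega(\zeta))$. This quantity is nonzero off a discrete set of $\zeta$, and there $P_\zeta^\sharp=Q^\sharp$. Thus $P_\zeta=Q$ for all $\zeta$, by continuity. ∎

## 4. Mixed discs in $G_n$

An asterisk will denote a nontangential limit.

**Definition 4.1.** A *mixed disc* is a holomorphic map $\lambda:\mathbb D\to\mathbb D^n$ with the following property. After renumbering the coordinates, there are an integer $m$ with $1\le m\le n-1$ and a set $E\subseteq\mathbb T$ of positive measure such that, at each $\xi\in E$, all the limits $\lambda_j^*(\xi)$ exist and
$$|\lambda_j^*(\xi)|=1\quad(j\le m),\qquad |\lambda_j^*(\xi)|<1\quad(j>m).$$
We write
$$D_\zeta=\prod_{j\le m}(z-\lambda_j(\zeta)),\qquad Q_\zeta=\prod_{j>m}(z-\lambda_j(\zeta)).$$
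A self-map of $G_n$ *fixes* the mixed disc if it fixes $D_\zeta Q_\zeta$ for all $\zeta\in\mathbb D$.

**Lemma 4.2.** *If $R$ is an analytic subset of $G_n$ of dimension at least $2$, then $\pi(\lambda(\mathbb D))\subseteq R$ for some mixed disc $\lambda$.*

*Proof.* Since $\pi$ is a finite surjection, $X=\pi^{-1}(R)$ has dimension at least $2$ at some point $x$. The set $X\cap\{\lambda_n=x_n\}$ has positive dimension at $x$. Cutting it by further hyperplanes, we find in it an irreducible closed analytic curve $Y\subset\mathbb D^n$.

Let $\nu:\widehat Y\to Y$ be the normalization. The Riemann surface $\widehat Y$ carries a nonconstant bounded holomorphic function, so there is a covering map $\tau:\mathbb D\to\widehat Y$. Put $\lambda=\nu\circ\tau$.

By Fatou's theorem $\lambda^*(\xi)$ exists for almost every $\xi$. Suppose that such a limit lay in $\mathbb D^n$, and so in $Y$. Since $\nu$ is proper with finite fibres, $\tau(t\xi)$ would converge in $\widehat Y$ as $t\uparrow1$. It would eventually stay in an evenly covered neighbourhood, and so $t\xi$ would converge in $\mathbb D$, which is absurd.

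Thus at almost every $\xi$ some $\lambda_j^*(\xi)$ is unimodular, while $\lambda_n$ is constant. One of the finitely many possible sets of unimodular coordinates occurs on a set of positive measure. ∎

**Lemma 4.3.** *Let $\rho:G_n\to G_n$ be holomorphic and fix a mixed disc. There is a holomorphic map $(\zeta,Q)\mapsto g_\zeta(Q)$ from $\mathbb D\times G_{n-m}$ to $G_{n-m}$ such that*
$$\rho(D_\zeta Q)=D_\zeta\,g_\zeta(Q),\qquad g_\zeta(Q_\zeta)=Q_\zeta.\tag{4.1}$$

*Proof.* Let $\zeta_\nu\to\xi\in E$ nontangentially. Then $D_{\zeta_\nu}\to D^*$, a polynomial with unimodular roots, and $Q_{\zeta_\nu}\to Q^*\in G_{n-m}$. Along a subsequence, the bounded maps $Q\mapsto\rho(D_{\zeta_\nu}Q)$ converge locally uniformly to a holomorphic map $\Psi:G_{n-m}\to\Gamma_n$. Evaluation at $Q_{\zeta_\nu}$ shows that $\Psi(Q^*)=D^*Q^*$. By Lemma 3.1, $D^*$ divides $\Psi(Q)$ for every $Q$.

Now fix $Q$ and divide $\rho(D_\zeta Q)$ by the monic polynomial $D_\zeta$. The coefficients of the remainder are bounded holomorphic functions of $\zeta$. By the first paragraph they have nontangential limit $0$ at each point of $E$, so they vanish identically. The quotient is the required $g_\zeta(Q)$. ∎

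## 5. The motion of the roots of $D_\zeta$

Throughout this section $\rho$ is a holomorphic self-map of $G_n$ that fixes a mixed disc, and $g_\zeta$ is as in (4.1).

### 5.1. A matrix of derivatives

Let $\omega_1,\dots,\omega_p$ be the distinct functions among $\lambda_1,\dots,\lambda_m$, so that
$$D_\zeta=\prod_{i=1}^p(z-\omega_i(\zeta))^{e_i}$$
for some positive integers $e_i$. No $\omega_i$ is constant. After removing a null set from $E$, we may assume that $\omega_1^*(\xi),\dots,\omega_p^*(\xi)$ are distinct for every $\xi\in E$. Write $\boldsymbol\omega=(\omega_1,\dots,\omega_p)$ and define
$$F(y,Q)=\rho\Big(Q\prod_{k=1}^p(z-y_k)^{e_k}\Big),\qquad y\in\mathbb D^p,\ Q\in G_{n-m}.$$

Call $(\zeta,Q)$ *regular for $i$* if $\omega_1(\zeta),\dots,\omega_p(\zeta)$ are distinct and $g_\zeta(Q)\notin H_{\omega_i(\zeta)}$. In that case $\omega_i(\zeta)$ is a root of $F(\boldsymbol\omega(\zeta),Q)=D_\zeta g_\zeta(Q)$ of multiplicity exactly $e_i$. For $y$ near $\boldsymbol\omega(\zeta)$, let $\sigma_i(y,Q)$ be the mean of the $e_i$ roots of $F(y,Q)$ near $\omega_i(\zeta)$, and set
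$$L_{ik}(\zeta,Q)=\frac{\partial\sigma_i}{\partial y_k}(\boldsymbol\omega(\zeta),Q).$$
Differentiating the formula $e_i\sigma_i=\frac1{2\pi\mathrm i}\oint z\,\frac{\partial_zF}{F}\,dz$ and integrating by parts, we obtain
$$L_{ik}(\zeta,Q)=-\frac1{e_i}\operatorname*{Res}_{z=\omega_i(\zeta)}\frac{\partial_{y_k}F(\boldsymbol\omega(\zeta),Q)}{D_\zeta\,g_\zeta(Q)}.\tag{5.1}$$
By (4.1), $\sigma_i(\boldsymbol\omega(\eta),Q)=\omega_i(\eta)$ for $\eta$ near $\zeta$. Hence
$$\sum_kL_{ik}(\zeta,Q)\,\omega_k'(\zeta)=\omega_i'(\zeta).\tag{5.2}$$

A *cycle* is a cyclically ordered list $\gamma=(i_1,\dots,i_s)$ of distinct indices, with $s\ge1$. For a $p\times p$ matrix $A$, let
$$A_\gamma=A_{i_1i_2}A_{i_2i_3}\cdots A_{i_si_1}.$$
This product is unchanged when $A$ is conjugated by a diagonal matrix.

### 5.2. Rescaling at the boundary

**Lemma 5.1.** *Let $\zeta_\nu\to\xi\in E$ nontangentially. After passage to a subsequence the following statements hold.*

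1. *For each $Q$, the pair $(\zeta_\nu,Q)$ is regular for every $i$ when $\nu$ is large.*
2. *The numbers*
$$A^\nu_{ik}(Q)=L_{ik}(\zeta_\nu,Q)\,\frac{1-|\omega_k(\zeta_\nu)|^2}{1-|\omega_i(\zeta_\nu)|^2}$$
*converge to $A_{ik}(Q)$, where the $A_{ik}$ are holomorphic on $G_{n-m}$ and $\sum_k|A_{ik}|\le1$ for each $i$.*

*Proof.* Let
$$M_k^\nu(x)=\frac{x+\omega_k(\zeta_\nu)}{1+\overline{\omega_k(\zeta_\nu)}\,x},\qquad \Psi_\nu(x,Q)=F\big(M_1^\nu(x_1),\dots,M_p^\nu(x_p),Q\big).$$
A subsequence of $(\Psi_\nu)$ converges locally uniformly on $\mathbb D^p\times G_{n-m}$ to a holomorphic map $\Psi$ with values in $\Gamma_n$. Since $\Psi_\nu(0,Q_{\zeta_\nu})=D_{\zeta_\nu}Q_{\zeta_\nu}$, we have $\Psi(0,Q^*)=D^*Q^*$, in the notation of the proof of Lemma 4.3. By Lemma 3.1, $\Psi$ is $D^*$ times a map into $G_{n-m}$.

Consider a relatively compact open set $U\subset\mathbb D^p\times G_{n-m}$. For large $\nu$, the roots of $\Psi_\nu$ on $U$ fall into separated clusters. For each $i$, exactly $e_i$ roots tend uniformly to $\omega_i^*(\xi)$. The other $n-m$ roots stay in a compact subset of $\mathbb D$. At $x=0$ the roots in the $i$th cluster all equal $\omega_i(\zeta_\nu)$, by (4.1). This proves (1).

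The mean $\sigma_i^\nu$ of the $i$th cluster is holomorphic on $U$ and takes values in $\mathbb D$. So does
$$S_i^\nu=(M_i^\nu)^{-1}\circ\sigma_i^\nu.$$
Moreover $S_i^\nu(0,Q)=0$ and $\partial_{x_k}S_i^\nu(0,Q)=A^\nu_{ik}(Q)$. By Montel's theorem and a diagonal argument over an exhaustion, a subsequence of $(S_i^\nu)$ converges to a holomorphic function $S_i$ on $\mathbb D^p\times G_{n-m}$, with $|S_i|\le1$ and $S_i(0,Q)=0$.

Put $A_{ik}(Q)=\partial_{x_k}S_i(0,Q)$. The Schwarz lemma on lines through the origin gives $|\sum_kA_{ik}(Q)x_k|\le1$ for all $x\in\mathbb D^p$. This proves (2). ∎

**Lemma 5.2.** *In Lemma 5.1, suppose also that $\omega_1'(\zeta_\nu)\ne0$ for all $\nu$. Then there is a cycle $\gamma$ for which $A_\gamma$ is a nonzero constant on $G_{n-m}$.*

*Proof.* Let $v^\nu$ be the vector with entries $\omega_k'(\zeta_\nu)/(1-|\omega_k(\zeta_\nu)|^2)$, divided by its maximum norm. It does not depend on $Q$, and $A^\nu(Q)v^\nu=v^\nu$ by (5.2). A limit point $v$ of $(v^\nu)$ satisfies
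$$\max_k|v_k|=1,\qquad A(Q)v=v\quad\text{for all }Q.$$

Let $I=\{i:|v_i|=1\}$. For $i\in I$,
$$1=\sum_kA_{ik}(Q)v_k\bar v_i\le\sum_k|A_{ik}(Q)|\,|v_k|\le\sum_k|A_{ik}(Q)|\le1.$$
Equality holds throughout. Therefore $A_{ik}=0$ for $k\notin I$, and each $A_{ik}v_k\bar v_i$ is real. A real-valued holomorphic function is constant, so $A_{ik}$ is constant for $i,k\in I$. Each row of the $I\times I$ block has a nonzero entry. Following nonzero entries from row to row, we arrive at a cycle. ∎

The equality argument in this proof is an instance of the strong maximum principle for $\ell^1$-valued functions [TW].

### 5.3. From the circle to the disc

**Proposition 5.3.** *There are a cycle $\gamma$ and a countable set $N\subset\mathbb D$ with the following property. For $\zeta\notin N$ the numbers $\omega_i(\zeta)$ are distinct, and $L_\gamma(\zeta,Q)\ne0$ whenever $(\zeta,Q)$ is regular for every $i\in\gamma$.*

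*Proof.* Fix $Q$. By Lemma 5.1(1), none of the holomorphic functions $\zeta\mapsto g_\zeta(Q)(\omega_i(\zeta))$ vanishes identically. The residue in (5.1) is a holomorphic function of $\zeta$ divided by a power of
$$g_\zeta(Q)(\omega_i(\zeta))\prod_{l\ne i}(\omega_i(\zeta)-\omega_l(\zeta))^{e_l}.$$
Hence $L_\gamma(\cdot,Q)$ is meromorphic in $\mathbb D$ for each cycle $\gamma$.

In the notation of Lemma 5.1, $L_\gamma(\zeta_\nu,Q)=A_\gamma^\nu(Q)$ and $|A_\gamma(Q)|\le1$. That lemma applies to every nontangential sequence. Thus $\limsup|L_\gamma(\zeta,Q)|\le1$ as $\zeta$ tends to any $\xi\in E$ within a Stolz angle. By Theorem A.1(1), $L_\gamma(\cdot,Q)$ has a finite nontangential limit almost everywhere on $E$.

Let $\mathcal Q$ be a countable dense subset of $G_{n-m}$. Remove a null set from $E$ so that these limits exist at every point of $E$, for all cycles and all $Q\in\mathcal Q$. For $\xi\in E$, apply Lemma 5.2 to a sequence on the radius to $\xi$ that avoids the zeros of $\omega_1'$. It yields a cycle $\gamma$ for which the limits $L_\gamma^*(\xi,Q)$, $Q\in\mathcal Q$, all equal the same nonzero number.

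There are finitely many cycles, so one cycle $\gamma$ serves for a set of $\xi$ of positive measure. By Theorem A.1(2), the functions $L_\gamma(\cdot,Q)$, $Q\in\mathcal Q$, all coincide with a single meromorphic function $c\not\equiv0$.

Let $N$ consist of the zeros of $c$, of the differences $\omega_i-\omega_k$ with $i\neq k$, and of the functions $g_\zeta(Q)(\omega_i(\zeta))$ with $Q\in\mathcal Q$. This set is countable. For $\zeta\notin N$, the function $L_\gamma(\zeta,\cdot)$ is continuous on the open set of $Q$ for which $(\zeta,Q)$ is regular for every $i\in\gamma$. It equals $c(\zeta)\neq0$ on $\mathcal Q$, and hence on the whole of that open set. ∎

### 5.4. Collisions

**Proposition 5.4.** *Let $\gamma$ and $N$ be as in Proposition 5.3, and let $\zeta\notin N$. For each $k\in\gamma$ there is $i\in\gamma$ such that*
$$g_\zeta(H_{\omega_k(\zeta)})\subseteq H_{\omega_i(\zeta)}.$$

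*Proof.* Write $\omega_i$ for $\omega_i(\zeta)$. Let $Q\in H_{\omega_k}$, say $Q=(z-\omega_k)Q_1$, and let $P=D_\zeta Q$. Then
$$\frac{P}{z-\omega_k}=D_\zeta Q_1,$$
and $Q+tQ_1\in G_{n-m}$ for small $t$. By the chain rule and (4.1),
$$\partial_{y_k}F(\boldsymbol\omega(\zeta),Q)=-e_k\,d\rho_P(D_\zeta Q_1)=-e_k\,D_\zeta\,\frac{d}{dt}\Big|_{t=0}g_\zeta(Q+tQ_1).$$
This polynomial is divisible by $D_\zeta$.

Suppose that $(\zeta,Q)$ were regular for every $i\in\gamma$. The function in (5.1) would then have no pole at $\omega_i$, so that $L_{ik}(\zeta,Q)=0$ for every $i\in\gamma$. In particular $L_\gamma(\zeta,Q)=0$, contrary to Proposition 5.3.

Hence $\prod_{i\in\gamma}g_\zeta(Q)(\omega_i)=0$ for every $Q\in H_{\omega_k}$. As $H_{\omega_k}$ is a connected manifold, one of the factors vanishes identically on it. ∎

## 6. Proof of the main theorem

**Theorem 6.1.** *A retraction of $G_n$ that fixes a mixed disc is the identity.*

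*Proof.* Let $\rho$ be such a retraction, and keep the notation of Section 5. By (4.1), $g_\zeta\circ g_\zeta=g_\zeta$.

None of the functions $Q_\zeta(\omega_i(\zeta))$ vanishes identically, because each has nonzero limits on $E$. Add their zeros to $N$, and fix $\zeta\notin N$. Proposition 5.4 gives a map $\tau:\gamma\to\gamma$ such that
$$g_\zeta(H_{\omega_k(\zeta)})\subseteq H_{\omega_{\tau(k)}(\zeta)}\qquad(k\in\gamma).$$
Since $g_\zeta$ is idempotent, the same inclusion holds with $\tau$ replaced by any of its iterates. Take $k$ to be a periodic point of $\tau$. Then $g_\zeta$ maps $H_{\omega_k(\zeta)}$ into itself. It also fixes $Q_\zeta$, which lies outside that set. By Lemma 3.2,
$$B_{\omega_k(\zeta)}\circ g_\zeta=B_{\omega_k(\zeta)}.\tag{6.1}$$

For each $k$, the set of $\zeta$ satisfying (6.1) is closed. These finitely many closed sets cover $\mathbb D\setminus N$, and therefore cover $\mathbb D$, so one of them has an interior point. By Lemma 3.3, $g_\zeta$ is the identity for every $\zeta$. Thus $\rho$ fixes every element of $G_n$ that is divisible by $D_0$.

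Since $m\le n-1$, it follows that $\rho$ fixes the polynomials
$$(z-\eta)\,z^{n-m-1}D_0,\qquad\eta\in\mathbb D.$$
These form a new mixed disc, in which the single root $\eta$ reaches the circle. By Lemma 4.3, applied to this disc, $z-\eta$ divides $\rho((z-\eta)Q)$ for all $\eta\in\mathbb D$ and $Q\in G_{n-1}$.

In other words, every root of $P$ is a root of $\rho(P)$. Hence $\rho(P)=P$ whenever $P$ has distinct roots, and so for all $P\in G_n$. ∎

*Proof of Theorem 1.2.* Singletons, complex geodesics and $G_n$ are retracts. Conversely, let $R$ be the range of a retraction $\rho$. By Theorem 1.1, $R$ is a closed connected submanifold.

If $\dim R=0$, then $R$ is a singleton. If $\dim R\ge2$, then $\rho$ fixes a mixed disc by Lemma 4.2, and $R=G_n$ by Theorem 6.1.

Suppose that $\dim R=1$. Scaling the roots contracts $G_n$ to a point, so its retract $R$ is simply connected. As $R$ is bounded, there is a biholomorphism $h:\mathbb D\to R$. Then $h^{-1}\circ\rho$ is a left inverse of $h$, and $R$ is a complex geodesic. ∎

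**Remark 6.2.** Idempotence cannot be omitted from Theorem 6.1. The automorphism of $G_3$ that changes the signs of the roots fixes the mixed disc $\zeta\mapsto(\zeta,-\zeta,0)$. In this example $\tau$ interchanges two hyperplanes.

## 7. Anomalous geodesics in $G_n$

The geodesic of Theorem 1.3 is built from four Möbius transformations. Any three of them agree at a boundary point, but all four never do.

### 7.1. Four Möbius transformations

We work in the upper half-plane $\mathbb H$. For $r>1$ let
$$M_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad M_1=\begin{pmatrix}r&0\\0&r^{-1}\end{pmatrix},\quad M_2=\begin{pmatrix}r^{-1}&r-r^{-1}\\0&r\end{pmatrix},\quad M_3=\begin{pmatrix}r^2&0\\r^2-r^{-2}&r^{-2}\end{pmatrix}.$$
Define affine functions $p_j,q_j$ by $(p_j(\zeta),q_j(\zeta))^T=M_j(\zeta,1)^T$. Each $M_j$ has determinant $1$, so $m_j=p_j/q_j$ is an automorphism of $\mathbb H$.

The four maps do not all agree at any point of the Riemann sphere. Indeed, $m_0$ is the identity, $m_1$ fixes only $0$ and $\infty$, $m_2$ moves $0$, and $m_3$ moves $\infty$.

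Put
$$b_{jk}(\zeta,\eta)=p_j(\zeta)q_k(\eta)-q_j(\zeta)p_k(\eta)=q_j(\zeta)q_k(\eta)\big(m_j(\zeta)-m_k(\eta)\big).$$
Then $b_{jj}(\zeta,\eta)=\zeta-\eta$ and $b_{kj}(\zeta,\eta)=-b_{jk}(\eta,\zeta)$.

**Lemma 7.1.** *Let $j_1,\dots,j_s$ be distinct elements of $\{0,1,2,3\}$, with $s\ge2$, and put $j_{s+1}=j_1$. There are numbers $\kappa_1,\dots,\kappa_s\in(0,2/r]$ such that*
$$\sum_{i=1}^s\kappa_i\,b_{j_ij_{i+1}}(\zeta,\eta)=\zeta-\eta.$$

*Proof.* Let $t_{jk}=\operatorname{tr}(M_j^{-1}M_k)=t_{kj}$. Comparison of coefficients gives
$$b_{jk}(\zeta,\eta)-b_{jk}(\eta,\zeta)=t_{jk}(\zeta-\eta).\tag{7.1}$$
Put
$$Y_0=0,\qquad Y_1=r^2\zeta,\qquad Y_2=1-\zeta,\qquad Y_3=(r^2+1)\zeta(1-\zeta).$$
Direct multiplication shows that
$$b_{jk}(\zeta,\zeta)=(r^2-1)\,c_{jk}\,(Y_j-Y_k),\tag{7.2}$$
where $c_{jk}=c_{kj}$ and $t_{jk}$ are as follows.

| $\{j,k\}$ | $c_{jk}$ | $t_{jk}$ |
|---|---|---|
| $\{0,2\}$, $\{1,3\}$ | $r^{-1}$ | $r+r^{-1}$ |
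| $\{0,3\}$, $\{1,2\}$ | $r^{-2}$ | $r^2+r^{-2}$ |
| $\{0,1\}$, $\{2,3\}$ | $r^{-3}$ | $r+r^{-1}$ |

Consider $b=\sum_i b_{j_ij_{i+1}}/c_{j_ij_{i+1}}$. By (7.2), $b(\zeta,\zeta)$ is a telescoping sum, and so is zero. Since $b$ is affine in each variable, $b=T(\zeta-\eta)$ for a constant $T$. By (7.1),
$$T=\sum_i\frac{t_{j_ij_{i+1}}}{2c_{j_ij_{i+1}}}.$$
Take $\kappa_i=1/(Tc_{j_ij_{i+1}})$. All the terms of $T$ are positive, so $0<\kappa_i\le2/t_{j_ij_{i+1}}\le2/r$. ∎

### 7.2. Proof of Theorem 1.3

Let $n\ge4$ and $r=2n\cdot n!$. Let $W$ be the set of rearrangements of the word $(0,1,2,3,0,\dots,0)$ of length $n$. With the Cayley map $C(\zeta)=(\zeta-\mathrm i)/(\zeta+\mathrm i)$, define
$$x_w(\zeta)=\big(C(m_{w_1}(\zeta)),\dots,C(m_{w_n}(\zeta))\big)\in\mathbb D^n,\qquad w\in W,\ \zeta\in\mathbb H.$$
The map $h=\pi\circ x_w\circ C^{-1}:\mathbb D\to G_n$ is rational and does not depend on $w$.

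*The map $h$ has a left inverse.* We construct real symmetric matrices $K_1,\dots,K_n$, indexed by $W$, such that
$$\sum_{l=1}^nK_l(w,w')\,b_{w_lw_l'}(\zeta,\eta)=\zeta-\eta\qquad(w,w'\in W).\tag{7.3}$$

On the diagonal take $K_l(w,w)=1/n$. For each unordered pair of distinct words $w,w'$, draw an arrow from the letter $w_l$ to the letter $w'_l$ for each position $l$ at which they differ. Each letter has as many incoming as outgoing arrows, so some of the arrows form a cycle. At the positions of that cycle, let $K_l(w,w')=K_l(w',w)$ be the numbers given by Lemma 7.1. At all other positions let them be $0$. Then (7.3) holds for both orders of the pair.

Each $K_l$ has diagonal entries $1/n$, and each row has fewer than $n!$ other entries, all lying in $[0,2/r]$. By the choice of $r$, $K_l$ is diagonally dominant and hence positive semidefinite.

Replace $\eta$ by $\bar\eta$ in (7.3), and use the identity
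$$1-C(\zeta)\overline{C(\eta)}=\frac{-2\mathrm i\,(\zeta-\bar\eta)}{(\zeta+\mathrm i)\overline{(\eta+\mathrm i)}}.$$
With $u_j(\zeta)=q_j(\zeta)(m_j(\zeta)+\mathrm i)/(\zeta+\mathrm i)$, the result is
$$1-C(\zeta)\overline{C(\eta)}=\sum_{l=1}^n\Big(1-x_w(\zeta)_l\,\overline{x_{w'}(\eta)_l}\Big)\,K_l(w,w')\,u_{w_l}(\zeta)\overline{u_{w'_l}(\eta)}.$$
The factors $K_l(w,w')u_{w_l}(\zeta)\overline{u_{w'_l}(\eta)}$ are positive semidefinite kernels on $W\times\mathbb H$. By Theorem A.2 there is a holomorphic function $\varphi$ on $\mathbb D^n$ with $|\varphi|\le1$ and
$$\varphi(x_w(\zeta))=C(\zeta)\qquad\text{for all }w\in W,\ \zeta\in\mathbb H.$$
Permuting the coordinates merely permutes the discs $x_w$. The average of $\varphi$ over all permutations therefore has the same two properties. It descends to a holomorphic left inverse of $h$, with values in $\mathbb D$ by the maximum principle.

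*No $\Phi_\omega\circ h$ is an automorphism.* Substitute $h$ into (1.1). The right-hand side becomes an average of Möbius maps from $\mathbb D$ onto the right half-plane. Their poles are the points
$$C\big(m_j^{-1}(C^{-1}(\bar\omega))\big)\in\mathbb T,\qquad j=0,1,2,3.$$
No cancellation occurs, since each summand has positive real part, tending to $+\infty$ along the radius to its pole. The four maps $m_j$ have no point of agreement, so there are at least two distinct poles. Thus $\Phi_\omega\circ h$ has degree at least $2$. ∎

Write $c$ for the Carathéodory distance of $G_n$, $\ell$ for its Lempert function and $\delta$ for the Poincaré distance. By the Schwarz–Pick lemma and the compactness of $\mathbb T$, any two distinct points $P,Q$ of this geodesic satisfy
$$\ell(P,Q)=c(P,Q)>\max_{\omega\in\mathbb T}\delta\big(\Phi_\omega(P),\Phi_\omega(Q)\big).$$
We do not know whether Theorem 1.3 holds for $n=3$.

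## 8. Applications to fixed points and the spectral ball

*Proof of Theorem 1.4.* Suppose that $f$ has a fixed point, and let $R$ be the retract supplied by Theorem A.3. It contains all the fixed points of $f$, and $f|R$ is an automorphism of $R$. Since $f$ is not an automorphism of $G_n$, we have $R\ne G_n$. By Theorem 1.2, $R$ is a singleton or a complex geodesic.

Statement (1) follows because $\dim R\le1$. If $f$ has two fixed points, then $f|R$ is an automorphism of a disc with two fixed points, and so is the identity. The fixed point set is then $R$. This proves (2). ∎

The exclusion of automorphisms is necessary. Changing the signs of the roots fixes a submanifold of dimension $\lfloor n/2\rfloor$.

*Proof of Theorem 1.5.* By Theorem A.4, the set of pairs with $c(P,Q)<\ell(P,Q)$ is open and nonempty. The two points of such a pair are distinct, and they do not lie on a common complex geodesic.

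Impose the further open and dense condition that the $\binom n2$ Poincaré distances between the roots of $P$ be positive and pairwise distinct. Let $f$ fix both $P$ and $Q$. By Theorem 1.4(2), $f$ is an automorphism. By Theorem A.4 it acts on the roots through an automorphism $\mu$ of $\mathbb D$.

The map $\mu$ permutes the roots of $P$ and preserves distances, so it preserves each unordered pair of roots. As $n\ge3$, it fixes every root. Hence $\mu$ and $f$ are the identity. ∎

The *spectral ball* $\Omega_n$ consists of the $n\times n$ matrices of spectral radius less than $1$. The characteristic polynomial gives a holomorphic surjection $\chi:\Omega_n\to G_n$. Ransford and White [RW] proved that a holomorphic self-map $F$ of $\Omega_n$ with $F(0)=0$ and $dF_0=\mathrm{id}$ preserves spectra. The next theorem reaches that conclusion with no hypothesis on a derivative.

**Theorem 8.1.** *Let $F:\Omega_n\to\Omega_n$ be holomorphic.*

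1. *If $F$ is a retraction, then either $\chi\circ F=\chi$, or $\chi(F(\Omega_n))$ is a singleton or a complex geodesic of $G_n$.*
2. *For $n\ge3$ there is a nonempty open set of pairs $(A,B)\in\Omega_n\times\Omega_n$, independent of $F$, with the following property. If $\chi(F(A))=\chi(A)$ and $\chi(F(B))=\chi(B)$, then $\chi\circ F=\chi$.*

*Proof.* We first recall why $F$ descends to $G_n$ [RW, EZ]. Let $J(P)$ be the companion matrix of $P$, and put $f=\chi\circ F\circ J$. A matrix $A$ with distinct eigenvalues has the form $e^XJ(\chi(A))e^{-X}$. The map
$$t\mapsto\chi\big(F(e^{tX}J(\chi(A))e^{-tX})\big)$$
is bounded and entire, hence constant. By density, $\chi\circ F=f\circ\chi$.

If $F$ is a retraction then so is $f$, and (1) follows from Theorem 1.2. For (2), take the inverse image under $\chi\times\chi$ of the open set in Theorem 1.5. ∎

## 9. Surfaces with the norm-preserving extension property

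In $G_2$, the algebraic sets that have the norm-preserving extension property without being retracts are all reducible [ALY]. In higher dimensions they can be smooth.

**Theorem 9.1.** *For $k\ge2$, the set $V=\{Q^k:Q\in G_2\}$ is a smooth algebraic surface in $G_{2k}$. It has the norm-preserving extension property and is not a retract.*

*Proof.* The first two power sums of the roots of $Q^k$ determine $Q$ polynomially. Hence $V$ is algebraic in $G_{2k}$, and $Q\mapsto Q^k$ is a biholomorphism of $G_2$ onto $V$. By Theorem 1.2, $V$ is not a retract.

Let $\varphi$ be holomorphic on $V$ with $|\varphi|\le1$. Apply Theorem A.5 to the function $Q\mapsto\varphi(Q^k)$, obtaining a spectral measure $\mathcal E$ and operators $a,b,c,d$. For $P\in G_{2k}$ put
$$X(P)=\int_{\mathbb T}\Phi_\omega(P)\,d\mathcal E(\omega).$$
This operator depends holomorphically on $P$ and has norm less than $1$. Therefore
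$$a+bX(P)(1-dX(P))^{-1}c$$
is holomorphic and bounded by $1$ on $G_{2k}$. It extends $\varphi$, because $\Phi_\omega(Q^k)=\Phi_\omega(Q)$ by (1.1). ∎

It follows from a theorem of Kosiński and McCarthy [KM, Theorem 4.8] that the plane section $\{s_1=s_2\}$ of $G_3$ also has the norm-preserving extension property. By Theorem 1.2, it too is not a retract.

## Appendix A. Known results used in the paper

**Theorem A.1** (Plessner; Lusin and Privalov; see [CL, Chapter 8]). *Let $u$ be meromorphic in $\mathbb D$, and let $E\subseteq\mathbb T$ be measurable.*

1. *If at each point of $E$ the function $u$ is bounded in some truncated Stolz angle, then $u$ has a finite nontangential limit almost everywhere on $E$.*
2. *If $u$ has nontangential limit $0$ on a set of positive measure, then $u\equiv0$.*

**Theorem A.2** (Agler [Ag]). *Let $\Lambda$ be a set, and let $x:\Lambda\to\mathbb D^n$ and $\psi:\Lambda\to\mathbb C$ be maps. Suppose that there are positive semidefinite kernels $k_l$ on $\Lambda$ with*
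$$1-\psi(s)\overline{\psi(t)}=\sum_{l=1}^n\big(1-x_l(s)\overline{x_l(t)}\big)k_l(s,t).$$
*Then $\psi=\varphi\circ x$ for a holomorphic function $\varphi$ on $\mathbb D^n$ with $|\varphi|\le1$.*

We recall the lurking isometry proof. Write $k_l(s,t)=\langle u_l(s),u_l(t)\rangle$ and $u=\bigoplus u_l$, and let a point $x\in\mathbb D^n$ act on the $l$th summand as the scalar $x_l$. The correspondence
$$(1,x(s)u(s))\mapsto(\psi(s),u(s))$$
preserves inner products, so it extends to a contraction $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Take $\varphi(x)=a+bx(1-dx)^{-1}c$.

**Theorem A.3** (Bedford [Be]; Abate [Ab, Section 2.1]). *Let $f$ be a holomorphic self-map of a taut domain, with a fixed point $P$. A subsequence of the iterates of $f$ converges to a retraction onto a submanifold $R$, and $f|R$ is an automorphism of $R$. The dimension of $R$ is the number of eigenvalues of $df_P$ of modulus $1$, counted with multiplicity.*

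**Theorem A.4.** *Every automorphism of $G_n$ is obtained by applying one automorphism of $\mathbb D$ to all the roots* [EZ]. *The functions $c$ and $\ell$ are continuous on $G_n\times G_n$, as they are for any bounded taut domain, and $c\le\ell$* [JP]. *For $n\ge3$, $\ell$ is not a distance, and so $c\not\equiv\ell$* [NPZ].

**Theorem A.5** (Agler and Young [AY2]). *Let $\psi$ be holomorphic on $G_2$ with $|\psi|\le1$. There are a Hilbert space $\mathcal M$, a spectral measure $\mathcal E$ on $\mathbb T$ acting on $\mathcal M$, and a unitary operator $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ on $\mathbb C\oplus\mathcal M$ such that*
$$\psi(Q)=a+bX(Q)(1-dX(Q))^{-1}c,\qquad X(Q)=\int_{\mathbb T}\Phi_\omega(Q)\,d\mathcal E(\omega).$$
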